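\documentclass[12pt,reqno]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\U}{\mathcal U}
\newcommand{\PP}{\mathcal P}
\newcommand{\R}{\mathcal R}
\newcommand{\T}{\mathcal T}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\ii}{\mathrm i}
\newcommand{\sd}{\mathbin{\triangle}}
\DeclareMathOperator{\ent}{ent}

\begin{document}

\title{Positive entropy of the odd integers\\ not of the form $p+2^k$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Write $\U$ for the set of positive odd integers not of the form $p+2^k$. Disproving a conjecture of Erd\H os, Chen showed that no finite union of arithmetic progressions agrees with $\U$ outside a set of density zero. We prove that no set of entropy zero does: a set that agrees with $\U$ outside a set of lower density zero has more than $e^{H/26}$ different blocks of every length $H$. We also prove that $\U$ differs from every set of polynomial block complexity on a set of positive lower density, with a bound depending only on the degree. For finite unions of progressions this lower density exceeds $1/2000$.
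\end{abstract}

\section{Introduction}

We write $\PP$ for the primes, $\N$ for the positive integers, and $\U$ for the positive odd integers that are not of the form $p+2^k$ with $p\in\PP$ and $k\in\N$. Romanoff \cite{Romanoff} proved in 1934 that the integers $p+2^k$ have positive lower density. In 1950, van der Corput \cite{Corput} proved the same for $\U$, and Erd\H os \cite{Erdos1950} used covering congruences to find an infinite arithmetic progression in $\U$. Explicit density bounds were given by Habsieger and Roblot \cite{HR} and by Elsholtz and Schlage-Puchta \cite{ES}, among others.

Erd\H os \cite{Erdos1995} conjectured that $\U$ is a single arithmetic progression together with a set of density zero. This was disproved by Chen \cite{Chen}; see also Chen, Dai and Li \cite{CDL}. With $\sd$ denoting symmetric difference, the main theorem of \cite{Chen} can be put as follows.

\medskip
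\noindent{\bf Theorem A} (Chen). {\it If $V$ is a finite union of infinite arithmetic progressions, then $\U\sd V$ does not have density zero.}
\medskip

We strengthen Theorem A by enlarging the class of sets $V$, and by replacing density zero with a uniform positive bound.

For $V\subseteq\N$, $H\ge1$ and $n\ge0$, the \emph{block} of $V$ of length $H$ at $n$ is the set $\{1\le h\le H:n+h\in V\}$. Let $p_V(H)$ be the number of different blocks of length $H$. Since $p_V(H+H')\le p_V(H)p_V(H')$, the (topological) \emph{entropy}
\begin{equation}\label{ent}
\ent(V)=\lim_{H\to\infty}\frac{\log p_V(H)}H=\inf_{H\ge1}\frac{\log p_V(H)}H
\end{equation}
exists. The function $p_V$ is bounded exactly when $V$ is eventually periodic. So Theorem A says that $p_V$ is unbounded whenever $\U\sd V$ has density zero. Our main result is that it grows exponentially.

\begin{theorem}\label{thm1}
Let $V\subseteq\N$ and suppose that $\U\sd V$ has lower density zero. Then
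$$p_V(H)>e^{H/26}\qquad\text{for every }H\ge1.$$
Moreover, for every $H\ge1$, more than $e^{H/26}$ blocks of length $H$ each occur in $\U$ at a set of $n$ of positive upper density.
\end{theorem}

The exponential order is best possible. Indeed $1/26$ cannot be replaced by a number larger than $\frac12\log2$, because $\U$ contains only odd numbers. Theorem \ref{thm1} also shows that $\U$ contains every finite pattern after a dilation.

\begin{corollary}\label{cor1}
For every $s\ge1$ there is a $d\ge1$ such that, for each $I\subseteq\{1,\dots,s\}$, the integers $n$ with $\{1\le i\le s:n+id\in\U\}=I$ have positive upper density.
\end{corollary}

For sets of polynomial complexity we obtain a uniform distance from $\U$.

\begin{theorem}\label{thm2}
For every $q\in\N$ there is a $c(q)>0$ with the following property. If $V\subseteq\N$ and $\liminf_{H\to\infty}p_V(H)/H^q=0$, then $\U\sd V$ has lower density at least $c(q)$.
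\end{theorem}

For example, automatic sets have $p_V(H)=O(H)$, so one constant serves for all automatic sets in all bases. In the setting of Theorem A we give a numerical value.

\begin{theorem}\label{thm3}
If $V$ is a finite union of infinite arithmetic progressions, then $\U\sd V$ has lower density greater than $1/2000$.
\end{theorem}

The proof of Theorem A rests on an infinite family of covering systems. Our proofs of Theorems \ref{thm1} and \ref{thm2} use none, and they extend to other sequences. Write $B(x)=|B\cap[1,x]|$. Call an infinite set $B\subseteq\N$ \emph{thin} if the differences of its consecutive elements tend to infinity and, for some $C\ge1$,
\begin{equation}\label{thin}
B(x)\le C\log x\qquad(x\ge2).
\end{equation}

\begin{theorem}\label{thm4}
Let $B$ be thin, let $\R=\PP+B$, and let $V\subseteq\N$.

(i) Let $Q$ be a residue class, and let $\delta$ be the upper density of $\R\cap Q$. If $(\R\sd V)\cap Q$ has density zero, then
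$$\ent(V)\ge\delta\log\frac{283}{256}\ge\frac\delta{10}.$$

(ii) If $\R$ has positive lower density and $\liminf_{H\to\infty} p_V(H)/H^q=0$ for some $q\in\N$, then $\R\sd V$ has lower density at least $c(B,q)>0$.
\end{theorem}

This applies to $p+g^k$ for every integer $g\ge2$, since these integers have positive lower density \cite{Romanoff}. Part (i) also localizes Theorem \ref{thm1}: a set of entropy zero can describe $\U$ along a residue class only if the integers $p+2^k$ in that class have density zero.

Our sieve weights are modelled on those in OpenAI's proof that large prime gaps have positive lower density \cite{OpenAI}. There the square of a signed sum of smooth divisor sums suppresses the primes in one short interval and leaves those in the next interval undisturbed. We take from that paper the orthogonality of the terms, the cancellation at a prime, and the use of second moments to detect a prime and to remove the weight. The construction descends from the Maynard--Tao sieve \cite{Maynard}. Radomskii \cite{Radomskii} used truncated products of divisor sums with large shifts to find $\gg\log\log x$ consecutive integers below $x$ that are not of the form $p+2^k$, and similar runs outside general sets $\PP+B$.

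Here we give each shift its own intensity. We suppress the representations of $n+h$ for $h$ outside a prescribed set, and amplify them inside it until a quarter of its positions are occupied. Counting over all prescribed sets then produces exponentially many blocks.

Chen \cite[Problem 1.8]{Chen} asked whether a set of positive upper or lower density remains when \emph{all} progressions contained in $\U$ are removed. Our results do not decide this, because an infinite union of progressions need not be close in density to a finite one. We also leave the following questions open.

\begin{problem}
Is there a $c>0$ such that $\U\sd V$ has lower density at least $c$ for every set $V$ of entropy zero?
\end{problem}

\begin{problem}
What is the largest constant that can replace $1/26$ in Theorem \ref{thm1}?
\end{problem}

Section \ref{sec2} deduces Theorem \ref{thm1} and Corollary \ref{cor1} from a lemma on weights, which is proved in Section \ref{sec3}. Theorems \ref{thm2} and \ref{thm4} are proved in Section \ref{sec4}, and Theorem \ref{thm3} in Section \ref{sec5}. For odd $d$, we denote by $r_d$ the order of $2$ modulo $d$, with $r_1=1$.

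\section{Proofs of Theorem \ref{thm1} and its corollary}\label{sec2}

The following notation is used in the rest of the paper. Fix $m,J\in\N$ and a residue class $Q$ modulo $m$. Let $x$ be a large integer, and put
$$L=\log x,\qquad w=\frac L{(\log L)^2},\qquad W=m\prod_{p\le w,\ p\ne\ell}p,\qquad \kappa=\frac W{\varphi(W)L}.$$
Here $\ell=\ell(x)$ is a prime tending to infinity, chosen in Lemma \ref{BV} to avoid a possible exceptional character. We have $\log W\ll w$, so $W=x^{o(1)}$, and $1/L\le\kappa\ll(\log L)/L$.

For $y\in\{0,x/J,\dots,(J-1)x/J\}$ and a residue $a$ modulo $W$, the \emph{cell} $(y,a)$ is
$$\{n: y<n\le y+x/J,\ n\equiv a\pmod W\}.$$
The cells partition $\{1,\dots,x\}$, and each has $x/(JW)+O(1)$ elements. The symbol $\E$ denotes the average over $n$ in a given cell.

A \emph{shift} is an integer $t$ with $|t|\le x$. It is \emph{admissible} for $(y,a)$ if $\gcd(a-t,W)=1$. Let $\beta(t)\in[0,1]$ be the proportion of the real interval $(y,y+x/J]$ that lies to the right of $t$, so that $\beta(t)=1$ for $t\le y$. Put $\varpi(n)=1$ if $n$ is a prime greater than $\sqrt x$, and $\varpi(n)=0$ otherwise. Every $o(1)$ refers to $x\to\infty$ with the other parameters fixed, and is uniform in cells and shifts.

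We will construct weights with the following properties.

\begin{lemma}\label{weights}
Let $K,\Gamma\ge1$ and $0<\varepsilon<1/4$. There is an $M_0=M_0(K,\Gamma,\varepsilon)$ such that the following holds for large $x$. Take any cell, any set $\T$ of admissible shifts with $\kappa|\T|\le K$, and any numbers $\gamma_t\in[0,\Gamma]$ $(t\in\T)$. Then there is a function $\Omega\ge0$ such that, uniformly in these choices,

(i) $\E\,\Omega(n)=1+o(1)$ and $\E\,\Omega(n)^2\le M_0$;

(ii) $|\E\,\Omega(n)\varpi(n-t)-\kappa\beta(t)\gamma_t^2|\le\varepsilon\kappa$ for $t\in\T$;

(iii) $\E\,\Omega(n)\varpi(n-t)\varpi(n-t')\le\kappa^2(4\gamma_t^2\gamma_{t'}^2+\varepsilon)$ for distinct $t,t'\in\T$.
\end{lemma}

Assume Lemma \ref{weights} for now. Let $B$ be thin and $\R=\PP+B$. The set
$$\R^*=\{n:\varpi(n-b)=1\text{ for some }b\in B,\ b\le x\}$$
differs from $\R$ in $O(L\sqrt x)$ integers up to $x$. For $0\le y\le x$ put
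$$\lambda(y,a)=\kappa\,|\{b\in B:b\le y,\ \gcd(a-b,W)=1\}|,\qquad\lambda(a)=\lambda(x,a).$$
Then
\begin{equation}\label{meanlambda}
\frac1W\sum_{a\bmod W}\lambda(y,a)=\frac{B(y)}L\le C.
\end{equation}
Call the cell $(y,a)$ \emph{$\eta$-rich} if $a\in Q$ and $\lambda(y,a)\ge\eta$.

\begin{lemma}\label{blocks}
Let $\eta>0$ and $0<\rho'<\rho\le1$. For large $H$ put
$$N=\lfloor\rho'H\rfloor,\qquad j=\lfloor27N/283\rfloor,\qquad A(H)=\binom Nj\Big/\binom{4j}j.$$
Then
\begin{equation}\label{AH}
\log A(H)\ge\rho'H\log\frac{283}{256}-O(\log H).
\end{equation}
For each such $H$ there is a $c>0$ with the following property. If $x$ is large and a proportion at least $\rho$ of the cells are $\eta$-rich, then at least $A(H)$ blocks of length $H$ each occur in $\R\cap Q$ at $cx$ or more integers $n\le x$.
\end{lemma}

\begin{proof}
We have $\binom{4j}j\le(256/27)^j$. By Stirling's formula, $\binom Nj(27/256)^j=(283/256)^NN^{O(1)}$. This gives \eqref{AH}.

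Now fix $H$. Deleting finitely many elements of $B$ changes $\lambda(y,a)$ by $o(1)$ and changes $\R$ on a set of density zero. So, after halving $\eta$, we may assume that any two elements of $B$ differ by more than $H$. It suffices to count the blocks $Y(n)$ of $\R^*\cap Q$ of length $H$, since they agree with those of $\R\cap Q$ for all but $o(x)$ integers $n\le x$.

Put $K=2CH/(\rho-\rho')$. Call $(y,a)$ \emph{good} if $(y,a+h)$ is $\eta$-rich for at least $N$ values $h\in\{1,\dots,H\}$, and
$$\sum_{h=1}^H\lambda(a+h)\le K.$$
On average over the cells, at least $\rho H$ values of $h$ give a rich cell. So the first condition holds for a proportion at least $\rho-\rho'$ of the cells. By \eqref{meanlambda} the second fails for a proportion at most $(\rho-\rho')/2$. Hence a proportion at least $(\rho-\rho')/2$ of the cells are good.

Fix a good cell $(y,a)$ and a set $\mathcal H\subseteq\{1,\dots,H\}$ of $N$ values $h$ with $(y,a+h)$ rich. For $1\le h\le H$ let
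$$\T_h=\{b-h:b\in B,\ b\le x,\ \gcd(a+h-b,W)=1\},$$
and let $\T_h^+$ be the part of $\T_h$ that comes from $b\le y$. The sets $\T_h$ are disjoint. Their union $\T$ consists of admissible shifts, and $\kappa|\T|\le K$.

Let $I\subseteq\mathcal H$ with $|I|=4j$. Put $\varepsilon=1/(16jK)$, and fix $\Gamma\ge1$ so large that
$$\frac{(\Gamma^2-1)^2}{4\Gamma^4+1+(\Gamma^2+1)/\eta}\ge\frac14-\frac1{16j}.$$
Apply Lemma \ref{weights} with $\gamma_t=\Gamma$ for $t\in\bigcup_{h\in I}\T_h^+$, and $\gamma_t=0$ for all other $t\in\T$.

For $h\in I$ put $S_h(n)=\sum_{t\in\T_h^+}\varpi(n-t)$ and $\lambda_h=\kappa|\T_h^+|\ge\eta$. Since $\beta(t)=1$ on $\T_h^+$, properties (ii) and (iii) give
$$\E\,\Omega S_h\ge\lambda_h(\Gamma^2-1),\qquad
\E\,\Omega S_h^2\le\lambda_h(\Gamma^2+1)+\lambda_h^2(4\Gamma^4+1).$$
By the Cauchy--Schwarz inequality, $\E\,\Omega1_{S_h>0}\ge1/4-1/(16j)$. If $S_h(n)>0$, then $h\in Y(n)$. Therefore
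\begin{equation}\label{inside}
\E\,\Omega(n)|Y(n)\cap I|\ge j-\tfrac14.
\end{equation}
On the other hand, if $h\in Y(n)\setminus I$, then $\varpi(n-t)=1$ for some $t\in\T_h$, and $\gamma_t=0$. So (ii) gives
\begin{equation}\label{outside}
\E\,\Omega(n)1_{Y(n)\not\subseteq I}\le\varepsilon K=\frac1{16j}.
\end{equation}
Let $\mathcal G$ be the set of $n$ with $Y(n)\subseteq I$ and $|Y(n)|\ge j$. For every $n$,
$$|Y(n)\cap I|\le j-1+4j\,1_{\mathcal G}(n)+4j\,1_{Y(n)\not\subseteq I}.$$
By (i), \eqref{inside} and \eqref{outside}, we get $\E\,\Omega1_{\mathcal G}\ge1/(10j)$ for large $x$. The Cauchy--Schwarz inequality now gives $\E\,1_{\mathcal G}\ge1/(100j^2M_0)$.

Call a block \emph{frequent} in a cell if it equals $Y(n)$ for a proportion at least $2^{-H}/(100j^2M_0)$ of the $n$ in that cell. We have shown that each of the $\binom N{4j}$ sets $I$ contains a frequent block with at least $j$ elements. Such a block lies in at most $\binom{N-j}{3j}$ of the sets $I$. Hence every good cell has at least
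$$\binom N{4j}\Big/\binom{N-j}{3j}=A(H)$$
frequent blocks.

There are only $2^{2^H}$ families of blocks. So a proportion at least $2^{-2^H}$ of the good cells have the same family of frequent blocks. Each member of this family occurs at $\gg x$ integers $n\le x$, with a constant independent of $x$.
\end{proof}

For the powers of two we count rich cells by Romanoff's second moment argument. Let $f$ be the multiplicative function supported on odd squarefree integers with $f(p)=1/(p-2)$. We use the known values
\begin{equation}\label{constants}
C_0=\prod_{p>2}\Big(1-\frac1{(p-1)^2}\Big)<0.66017,\qquad
R_0=\sum_{d\text{ odd}}\frac{f(d)}{r_d}<1.93656.
\end{equation}
For the second, see \cite[p.~55]{PT} or \cite[Section 3]{JT}.

\begin{lemma}\label{rich}
Let $B=\{2^k:k\in\N\}$ and $m=1$. If $\eta$ is small enough and $J$ is large enough, then for all large $x$ a proportion at least $0.391$ of the cells are $\eta$-rich.
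\end{lemma}

\begin{proof}
Let $k_0=\lfloor L/\log2\rfloor$. The mean of $\lambda(a)$ over $a$ modulo $W$ is $k_0/L$. For $k,k'\ge1$, the Chinese remainder theorem shows that the proportion of $a$ for which both $a-2^k$ and $a-2^{k'}$ are coprime to $W$ is
\begin{equation}\label{pair}
\Big(\frac{\varphi(W)}W\Big)^2\cdot2\prod_{p\mid W,\ p>2}\Big(1-\frac1{(p-1)^2}\Big)
\sum_{\substack{d\mid W,\ d\text{ odd}\\ r_d\mid k-k'}}f(d).
\end{equation}
The number of ordered pairs $k\ne k'$ in $[1,k_0]$ with $r\mid k-k'$ is
\begin{equation}\label{paircount}
2\sum_{i\ge1}\max(k_0-ir,0)\le k_0^2/r.
\end{equation}
The terms $k=k'$ contribute $O(\kappa)$ to the mean of $\lambda(a)^2$. So this mean is at most $(2C_0R_0+o(1))(k_0/L)^2$. By the Cauchy--Schwarz inequality, $\lambda(a)\ge2\eta$ for a proportion at least
$$\frac{(1-2\eta\log2)^2}{2C_0R_0}-o(1)$$
of the residues $a$.

If $y\ge x/J$, then $\lambda(y,a)=\lambda(a)+o(1)$, since $(y,x]$ contains $O(1)$ powers of two. The cells with $y=0$ form a proportion $1/J$. Finally, $2C_0R_0<2.557<1/0.391$.
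\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Apply Lemmas \ref{blocks} and \ref{rich} with $Q=\mathbb Z$, $\rho=0.391$ and $\rho'=0.39$. The even elements of $\R$ have density zero, and the odd ones are the odd numbers outside $\U$. So, for almost all $n$, the block of $\U$ at $n$ and the block of $\R$ at $n$ determine each other once the parity of $n$ is given. Hence for each large $H$ there is a $c'>0$ such that, for every large $x$, at least $A(H)/2$ blocks of length $H$ each occur in $\U$ at $c'x$ or more integers $n\le x$.

Since $\U\sd V$ has lower density zero, there are arbitrarily large $x$ for which the blocks of $\U$ and $V$ differ at fewer than $c'x$ integers $n\le x$. Thus $p_V(H)\ge A(H)/2$. By \eqref{AH},
$$\ent(V)\ge0.39\log\frac{283}{256}>0.039>\frac1{26},$$
and the first assertion follows from \eqref{ent}.

Let $p^*(H)$ be the number of blocks of length $H$ that occur in $\U$ with positive upper density. The same family of blocks arises above for infinitely many $x$, so $p^*(H)\ge A(H)/2$ for large $H$. Also $p^*(H+H')\le p^*(H)p^*(H')$. The second assertion follows in the same way as the first.
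\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1}]
We have
$$\sum_{i\le H/200}\binom Hi\le(200e)^{H/200}<e^{H/26}<p^*(H).$$
By the Sauer--Shelah lemma \cite{Sauer}, there is a set $X\subseteq\{1,\dots,H\}$ with $|X|>H/200$ such that every subset of $X$ is the intersection of $X$ with a block counted by $p^*(H)$. For large $H$, Szemer\'edi's theorem \cite{Szemeredi} gives an $s$-term arithmetic progression in $X$. Its common difference is the required $d$.
\end{proof}

\section{Proof of Lemma \ref{weights}}\label{sec3}

We first need the Bombieri--Vinogradov theorem for multiples of $W$. A result of this kind, with an exceptional prime removed, appears in Banks, Freiberg and Maynard \cite{BFM}. We include the short proof of the form that we use. Put
$$\Delta(q)=\max_{2\le u\le2x}\ \max_{\gcd(b,q)=1}\Big|\pi(u;q,b)-\frac1{\varphi(q)}\int_2^u\frac{dv}{\log v}\Big|.$$

\begin{lemma}\label{BV}
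The prime $\ell=\ell(x)\to\infty$ can be chosen so that, for fixed $\sigma<1/2$ and $A>0$,
$$\sum_{d\le x^\sigma,\ \gcd(d,\ell W)=1}\Delta(Wd)\ll\frac x{WL^A}.$$
\end{lemma}

\begin{proof}
Let $T=\exp(L/(\log L)^{3/2})$. For a primitive character $\chi$ put $\Psi(\chi)=\max_{u\le2x}|\psi(u,\chi)-\delta_\chi u|$, where $\delta_\chi=1$ if $\chi$ has conductor $1$, and $\delta_\chi=0$ otherwise. Gallagher's prime number theorem \cite[Theorem 7]{Gallagher}, in the form of \cite[Lemmas 4.1 and 4.3]{MV}, gives an absolute $c>0$ such that
\begin{equation}\label{gal}
\sum_{q\le T}\ \sideset{}{^*}\sum_{\chi\bmod q,\ \chi\ne\tilde\chi}\Psi(\chi)\ll x\exp(-cL/\log T).
\end{equation}
Here the star restricts to primitive characters. The exceptional character $\tilde\chi$, if it exists, is real and primitive, and its $L$-function has a real zero $1-O(1/\log T)$. The right side of \eqref{gal} is $O(xL^{-A})$ for every $A$. We also have \cite[Chapter 28]{Davenport}, for $X\le x$,
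\begin{equation}\label{vau}
\sum_{1<q\le X}\ \sideset{}{^*}\sum_{\chi\bmod q}\Psi(\chi)\ll(x+x^{5/6}X+x^{1/2}X^2)L^4.
\end{equation}

If $\tilde\chi$ exists, let $\ell$ be the largest prime factor of its conductor. This conductor tends to infinity with $x$ and is an odd squarefree number times a divisor of $8$, so $\ell\to\infty$. If $\tilde\chi$ does not exist, let $\ell$ be any prime greater than $x$. In both cases $\ell\nmid W$ for large $x$.

A character modulo $Wd$ has conductor $q_1q_2$ with $q_1\mid W$ and $q_2\mid d$. Also $\sum_{d\le x,\ q_2\mid d}1/\varphi(d)\ll L/\varphi(q_2)$. By orthogonality and partial summation, the sum in the lemma is
$$\ll x^{1/2+\sigma}+\frac L{\varphi(W)}\sum_{q_1\mid W}\ \sum_{\substack{q_2\le x^\sigma\\ \gcd(q_2,\ell W)=1}}\frac1{\varphi(q_2)}\ \sideset{}{^*}\sum_{\chi\bmod q_1q_2}\Psi(\chi).$$
The character $\tilde\chi$ does not occur here, so \eqref{gal} handles the terms with $q_2\le T/W$. By \eqref{vau}, a range $R<q_2\le2R$ with $T/W\le R\le x^\sigma$ contributes
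$$\ll L^5(x/R+x^{5/6}W+x^{1/2}W^2R)$$
to the triple sum. Since $W=x^{o(1)}$ and $T/W\ge T^{1/2}$, this is $O(xL^{-A})$ for every $A$. There are $O(L)$ such ranges, and the lemma follows.
\end{proof}

For a smooth, compactly supported function $F:\mathbb R\to\mathbb R$ put
$$\nu_F(n)=\sum_{d\mid n,\ \gcd(d,\ell W)=1}\mu(d)F\Big(\frac{\log d}L\Big).$$
Each such $F$ is given together with a \emph{level} $\tau>0$ such that $F=0$ on $[\tau,\infty)$. The level of a product of such sums is the sum of the levels of its factors. If $F$ has level at most $1/2$, then
\begin{equation}\label{atprime}
\nu_F(n)=F(0)\quad\text{whenever }\varpi(n)=1.
\end{equation}
The next lemma is proved by the standard Fourier method, as in \cite[Section 4]{Polymath} and \cite{OpenAI}. The large value of $w$ makes it uniform for shifts as large as $x$.

\begin{lemma}\label{corr}
To each nonempty product $\Phi=\nu_{F_1}\cdots\nu_{F_k}$ one can attach a constant $c(\Phi)$, depending only on $F_1,\dots,F_k$, so that
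\begin{equation}\label{cvalues}
c(\nu_F)=-F'(0),\qquad c(\nu_F\nu_G)=\int_0^\infty F'(u)G'(u)\,du,
\end{equation}
and the following holds. Let $\Phi_1,\dots,\Phi_s$ $(s\ge0)$ be fixed products of total level $\sigma<1/2$, and let $t_1,\dots,t_s$ be distinct shifts. Then
\begin{equation}\label{corr0}
\E\prod_{i=1}^s\Phi_i(n-t_i)=\kappa^s\Big(\prod_{i=1}^sc(\Phi_i)+o(1)\Big).
\end{equation}
If $t_0$ is an admissible shift different from $t_1,\dots,t_s$, then
\begin{equation}\label{corr1}
\E\,\varpi(n-t_0)\prod_{i=1}^s\Phi_i(n-t_i)=\kappa^{s+1}\Big(\beta(t_0)\prod_{i=1}^sc(\Phi_i)+o(1)\Big).
\end{equation}
\end{lemma}

\begin{proof}
Write $\Phi_i=\prod_j\nu_{F_{ij}}$ and expand the divisor sums. We obtain at most $x^\sigma$ tuples $\mathbf d=(d_{ij})$ of squarefree integers coprime to $\ell W$, each with least common multiple $d\le x^\sigma$. The conditions $d_{ij}\mid n-t_i$ are either inconsistent or define one class modulo $d$. Put $g_0(\mathbf d)=1/d$ if they are consistent. Put $g_1(\mathbf d)=1/\varphi(d)$ if moreover $n-t_0$ is coprime to $d$ on that class. In all other cases let these quantities be zero. For $e\in\{0,1\}$ let
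$$\Sigma_e=\sum_{\mathbf d}g_e(\mathbf d)\prod_{i,j}\mu(d_{ij})F_{ij}\Big(\frac{\log d_{ij}}L\Big).$$
The left side of \eqref{corr0} is $\Sigma_0+O(Wx^{\sigma-1})$.

In \eqref{corr1}, a tuple with $g_1(\mathbf d)=0$ contributes nothing. Any other tuple counts the primes greater than $\sqrt x$ in $(y-t_0,y+x/J-t_0]$ that lie in one reduced class modulo $Wd$. Their number is $X/\varphi(Wd)+O(\Delta(Wd))$, where $X=(\beta(t_0)+o(1))x/(JL)$ does not depend on $\mathbf d$. Each $d$ comes from at most $K_1^{\omega(d)}$ tuples, where $K_1$ is a constant and $\omega(d)$ is the number of prime factors of $d$. Trivially $\Delta(Wd)\ll x/(Wd)$. By the Cauchy--Schwarz inequality and Lemma \ref{BV},
$$\sum_dK_1^{\omega(d)}\Delta(Wd)\ll\Big(\frac xW\sum_{d\le x}\frac{K_1^{2\omega(d)}}d\Big)^{1/2}\Big(\sum_d\Delta(Wd)\Big)^{1/2}\ll\frac x{WL^A}$$
for every $A$. So the left side of \eqref{corr1} is $\kappa(\beta(t_0)+o(1))\Sigma_1+O(L^{-A})$. It remains to prove that $\Sigma_e=\kappa^s(\prod_ic(\Phi_i)+o(1))$.

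Fourier inversion for $\exp(u)F(u)$ gives
$$F(u)=\int_{\mathbb R}\widehat F(\xi)\exp(-(1+\ii\xi)u)\,d\xi$$
with $\widehat F$ rapidly decreasing. Put $z_{ij}=(1+\ii\xi_{ij})/L$ and $u_i(p)=\prod_j(1-p^{-z_{ij}})$. Then
$$\Sigma_e=\int\prod_{p\nmid\ell W}A_p\ \prod_{i,j}\widehat F_{ij}(\xi_{ij})\,d\xi_{ij}.$$
Here $A_p$ is the mean of $\prod_{i\ge1:\,p\mid n-t_i}u_i(p)$ over the residues $n$ modulo $p$, the residue $t_0$ being omitted when $e=1$. The nonconstant terms of $A_p$ have total absolute value $O(p^{-1-1/L})$. This justifies the interchange of sum and integral, and bounds the Euler product by $L^{O(1)}$. So we may restrict to $|\xi_{ij}|\le L^{1/2}$, with an error $O(L^{-A})$.

Let $\Pi$ be the product of the absolute differences of the shifts involved. If $p\nmid\Pi$, then $A_p=1+\sum_i(u_i(p)-1)/(p-e)$. For a nonempty set $S$ of indices $j$ of the factors of $\Phi_i$, put $z_{i,S}=\sum_{j\in S}z_{ij}$. For every $p\nmid\ell W$ we obtain
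$$A_p=\Big(1+O\Big(\frac1{p^2}+\frac{1_{p\mid\Pi}}p\Big)\Big)\prod_{i=1}^s\prod_{S\ne\emptyset}(1-p^{-1-z_{i,S}})^{(-1)^{|S|+1}}.$$
The error factors have product $1+o(1)$, because $\log\Pi\ll L$ and hence
$$\sum_{p\mid\Pi,\ p>w}\frac1p\le\sum_{w<p\le L}\frac1p+\frac{\log\Pi}{L\log L}=o(1).$$
If $\operatorname{Re}z>0$ and $|z|\ll L^{-1/2}$, then $|z|\sum_{p\mid W}(\log p)/p=o(1)$. As $\ell\to\infty$, it follows that
$$\prod_{p\nmid\ell W}(1-p^{-1-z})=\frac{1+o(1)}{\zeta(1+z)}\cdot\frac W{\varphi(W)}=(1+o(1))\kappa Lz.$$
Since $\sum_{S\ne\emptyset}(-1)^{|S|+1}=1$, we conclude that
$$\prod_{p\nmid\ell W}A_p=(1+o(1))\kappa^s\prod_{i=1}^s\prod_{S\ne\emptyset}(Lz_{i,S})^{(-1)^{|S|+1}}.$$
The last product does not depend on $x$. It grows at most polynomially in the $\xi_{ij}$, since $|Lz_{i,S}|\ge1$. We may therefore integrate and restore the full range of integration. This gives the required formula with
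$$c(\nu_{F_1}\cdots\nu_{F_k})=\int_{\mathbb R^k}\prod_{\emptyset\ne S\subseteq\{1,\dots,k\}}\Big(\sum_{j\in S}(1+\ii\xi_j)\Big)^{(-1)^{|S|+1}}\prod_{j=1}^k\widehat F_j(\xi_j)\,d\xi_j.$$
For $k=1$ the kernel is $1+\ii\xi_1$, and for $k=2$ it is $(1+\ii\xi_1)(1+\ii\xi_2)/(2+\ii\xi_1+\ii\xi_2)$. Differentiating the Fourier representations, and integrating over $u\ge0$ in the second case, gives \eqref{cvalues}.
\end{proof}

We next sum Lemma \ref{corr} over the shifts. Fix functions $F_1,\dots,F_M$, and let $\T$ be a set of shifts with $\kappa|\T|\le K$. A \emph{bounded polynomial over $\T$ of level $\sigma$} is a formal polynomial in the quantities $\nu_{F_i}(n-t)$, $t\in\T$, whose monomials have level at most $\sigma$ and whose coefficients are bounded independently of $x$. Its degree is bounded, as the levels of the $F_i$ are fixed and positive. So a product of two bounded polynomials is a bounded polynomial, and the levels add.

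Define a linear functional on polynomials by
$$\Big\langle\prod_{i=1}^s\Phi_i(n-t_i)\Big\rangle=\kappa^s\prod_{i=1}^sc(\Phi_i)\qquad(t_1,\dots,t_s\text{ distinct}).$$
It is unchanged when all the shifts are translated by the same amount, and
\begin{equation}\label{indep}
\langle PP'\rangle=\langle P\rangle\langle P'\rangle\quad\text{if $P$ and $P'$ involve disjoint sets of shifts.}
\end{equation}

\begin{lemma}\label{poly}
Let $P$ be a bounded polynomial over $\T$ of level $\sigma<1/2$. Then $\langle P\rangle$ is bounded in terms of $K$, the $F_i$ and the bound for the coefficients, and
$$\E\,P=\langle P\rangle+o(1).$$
If $t,t'\notin\T$ are distinct admissible shifts and $G$ is a fixed function of level $\sigma'$ with $\sigma+2\sigma'<1/2$, then
\begin{align*}
\E\,\varpi(n-t)P&=\kappa\big(\beta(t)\langle P\rangle+o(1)\big),\\
\E\,\varpi(n-t)\nu_G(n-t')^2P&=\kappa^2\big(\beta(t)c(\nu_G^2)\langle P\rangle+o(1)\big).
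\end{align*}
\end{lemma}

\begin{proof}
The number of monomials that involve exactly $s$ shifts is $O(|\T|^s)=O(\kappa^{-s})$, and $s$ is bounded. Apply Lemma \ref{corr} to each monomial and add.
\end{proof}

Given $0<\sigma'<1/4$, smoothing $\max(1-u/\sigma',0)$ and cutting it off on the negative axis gives functions $G$ of level $\sigma'$ with $G(0)=1$ and $c(\nu_G^2)$ arbitrarily close to $1/\sigma'$. By \eqref{atprime} they satisfy
\begin{equation}\label{major}
\varpi(n)\le\nu_G(n)^2.
\end{equation}

\begin{proof}[Proof of Lemma \ref{weights}]
Choose $0<\theta\le\varepsilon/2$ with $4/(1-8\theta)<4+\varepsilon/(2\Gamma^4)$. Choose $G$ as above, of level $1/4-2\theta$, with $c(\nu_G^2)\le4+\varepsilon/(2\Gamma^4)$. Fix a smooth $F$ that equals $1$ on $[-1/2,1/2]$ and vanishes outside $(-1,1)$, and put $c_F=\int_0^\infty F'(u)^2du$. Take $M\in\N$ so large that
$$\eta_1:=\frac{2Kc_F\Gamma^2}{M\theta}\le\frac\varepsilon{200\Gamma^4}.$$

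For $1\le i\le M$ let $\tau_i=2^{-i-1}\theta$, $F_i(u)=F(u/\tau_i)$ and $\nu_i=\nu_{F_i}$. The function $F_i$ has level $\tau_i\le\theta/4$. On $[0,\infty)$ its derivative vanishes outside $(\tau_i/2,\tau_i)$, and these intervals are disjoint. By \eqref{cvalues},
\begin{equation}\label{orth}
c(\nu_i)=0,\qquad c(\nu_i\nu_{i'})=0\quad(i\ne i'),\qquad c(\nu_i^2)=c_F/\tau_i.
\end{equation}

A \emph{labelling} is a map $\alpha$ from a subset $\T_\alpha\subseteq\T$, possibly empty, to $\{1,\dots,M\}$, such that
$$|\alpha|:=\sum_{t\in\T_\alpha}\tau_{\alpha(t)}\le\theta.$$
Put
$$X_\alpha(n)=\prod_{t\in\T_\alpha}\frac{\gamma_t-1}M\,\nu_{\alpha(t)}(n-t),\qquad
v_{t,i}=\frac{\kappa c_F(\gamma_t-1)^2}{M^2\tau_i},$$
and $v(\alpha)=\prod_{t\in\T_\alpha}v_{t,\alpha(t)}$. By \eqref{orth},
\begin{equation}\label{orth2}
\langle X_\alpha^2\rangle=v(\alpha),\qquad\langle X_\alpha X_{\alpha'}\rangle=0\quad(\alpha\ne\alpha').
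\end{equation}
Summing over all labellings, define
$$Z=\sum_\alpha X_\alpha,\qquad v_0=\sum_\alpha v(\alpha),\qquad\Omega=Z^2/v_0.$$
The empty labelling shows that $v_0\ge1$. We record for later use that
\begin{equation}\label{structure}
\text{$\Omega$ is a bounded polynomial over $\T$ of level $2\theta\le\varepsilon$, and $\langle\Omega\rangle=1$,}
\end{equation}
where the functions $F_i$ and the bound for the coefficients depend only on $K,\Gamma,\varepsilon$. Since $2\varepsilon<1/2$, Lemma \ref{poly} applies to both $\Omega$ and $\Omega^2$. This proves (i).

Next we show that the restriction $|\alpha|\le\theta$ has little effect. Removing a shift from a labelling leaves a labelling. As $|\gamma_t-1|\le\Gamma$, it follows that
$$\sum_\alpha|\alpha|v(\alpha)\le v_0\sum_{t\in\T}\sum_{i=1}^M\tau_iv_{t,i}\le v_0\frac{Kc_F\Gamma^2}M.$$
This gives the first of the two estimates
\begin{equation}\label{tail}
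\sum_{|\alpha|>\theta/2}v(\alpha)\le\eta_1v_0,\qquad
\sum_{\alpha:\ t\in\T_\alpha}v(\alpha)\le v_0\sum_{i=1}^Mv_{t,i}=o(v_0).
\end{equation}
The second follows in the same way by removing $t$.

Let $e_1(\alpha)$ be the proportion of $i\in\{1,\dots,M\}$ with $|\alpha|+\tau_i\le\theta$. Let $e_2(\alpha)$ be the proportion of pairs $(i,i')$ with $|\alpha|+\tau_i+\tau_{i'}\le\theta$. Both equal $1$ when $|\alpha|\le\theta/2$.

Suppose that $t\in\T$ and $\varpi(n-t)=1$. Then $\nu_i(n-t)=1$ for all $i$ by \eqref{atprime}, so
$$Z(n)=\sum_{\alpha:\ t\notin\T_\alpha}b_\alpha X_\alpha(n),\qquad b_\alpha=1+(\gamma_t-1)e_1(\alpha).$$
The right side is a bounded polynomial over $\T\setminus\{t\}$. By Lemma \ref{poly} and \eqref{orth2},
$$\E\,\Omega(n)\varpi(n-t)=\kappa\Big(\frac{\beta(t)}{v_0}\sum_{\alpha:\ t\notin\T_\alpha}b_\alpha^2v(\alpha)+o(1)\Big).$$
Here $0\le b_\alpha\le\Gamma$, and $b_\alpha=\gamma_t$ when $|\alpha|\le\theta/2$. By \eqref{tail}, the expression in brackets differs from $\beta(t)\gamma_t^2$ by at most $\Gamma^2\eta_1+o(1)$. This proves (ii).

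Finally, suppose that $\varpi(n-t)=\varpi(n-t')=1$ for distinct $t,t'\in\T$. Then $Z(n)=Z'(n)$, where
$$Z'=\sum_{\alpha:\ t,t'\notin\T_\alpha}b'_\alpha X_\alpha$$
and
$$b'_\alpha=1+(\gamma_t+\gamma_{t'}-2)e_1(\alpha)+(\gamma_t-1)(\gamma_{t'}-1)e_2(\alpha).$$
We have $|b'_\alpha|\le4\Gamma^2$, and $b'_\alpha=\gamma_t\gamma_{t'}$ when $|\alpha|\le\theta/2$. By \eqref{orth2} and \eqref{tail},
$$\langle Z'^2\rangle\le v_0(\gamma_t^2\gamma_{t'}^2+16\Gamma^4\eta_1).$$
Since $2\theta+2(1/4-2\theta)<1/2$, we may use \eqref{major} and Lemma \ref{poly} to get
\begin{align*}
\E\,\Omega(n)\varpi(n-t)\varpi(n-t')&\le v_0^{-1}\,\E\,\varpi(n-t)\nu_G(n-t')^2Z'(n)^2\\
&\le\kappa^2\Big(\Big(4+\frac\varepsilon{2\Gamma^4}\Big)(\gamma_t^2\gamma_{t'}^2+16\Gamma^4\eta_1)+o(1)\Big)\\
&\le\kappa^2(4\gamma_t^2\gamma_{t'}^2+\varepsilon)
\end{align*}
for large $x$. This proves (iii).
\end{proof}

\section{Proofs of Theorems \ref{thm2} and \ref{thm4}}\label{sec4}

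The weights attached to different positions in a block are asymptotically independent. The next lemma uses this to show that a set with few blocks cannot avoid them.

\begin{lemma}\label{lowcx}
Let $B$ be thin, with constant $C$ in \eqref{thin}. Let $q\in\N$ and $0<\delta\le1$. There is a $c=c(C,q,\delta)>0$ with the following property. If $\liminf_{H\to\infty} p_V(H)/H^q=0$, then for every large $x$ with $V(x)\ge\delta x$, at least $cx$ elements of $V\cap[1,x]$ lie outside $\PP+B$.
\end{lemma}

\begin{proof}
Take $m=J=\Gamma=1$, $K=4C/\delta$ and $\varepsilon=\min\{\delta/(8K),1/(8q)\}$. Consider any product of $2q$ polynomials $\Omega-1$, where each $\Omega$ is a translate of a weight constructed in Section \ref{sec3} with these parameters. It has level at most $1/4$. By \eqref{structure} and Lemma \ref{poly}, its value under $\langle\cdot\rangle$ is bounded in absolute value by some $M_1=M_1(C,q,\delta)$. Choose $H$ with
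\begin{equation}\label{chooseH}
q^{2q}M_1\,p_V(H)H^{-q}\le(\delta/8)^{2q}.
\end{equation}
As before, we may assume that any two elements of $B$ differ by more than $H$.

We define $\Omega$ on each class $a$ modulo $W$ separately. If $\lambda(a)\le K$, let $\Omega$ be the weight constructed for
$$\T=\{b\in B:b\le x,\ \gcd(a-b,W)=1\},$$
with all $\gamma_t=0$. If $\lambda(a)>K$, let $\Omega=1$.

On a fixed cell, the functions $P_h(n)=\Omega(n+h)-1$, $1\le h\le H$, are bounded polynomials over subsets of the disjoint sets $B-h$, and $\langle P_h\rangle=0$. By \eqref{indep}, $\langle P_{h_1}\cdots P_{h_{2q}}\rangle=0$ if some index occurs exactly once. At most $q^{2q}H^q$ tuples remain. So Lemma \ref{poly} gives, for every $Y\subseteq\{1,\dots,H\}$,
$$\E\Big(\sum_{h\in Y}P_h(n)\Big)^{2q}\le q^{2q}M_1H^q+o(1).$$
Averaging over the cells and summing over the blocks $Y$ of $V$, we obtain from \eqref{chooseH}
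$$\frac1x\sum_{n\le x}\Big(\frac1H\sum_{h=1}^H1_V(n+h)\big(\Omega(n+h)-1\big)\Big)^{2q}\le(\delta/8)^{2q}+o(1).$$
By \eqref{structure} we have $\Omega(n)\ll x^\varepsilon L^{O(1)}$ for every $n$. So translating the range of summation by $h$ changes a mean of $1_V(\Omega-1)$ by $o(1)$. H\"older's inequality now gives
$$\frac1x\sum_{n\le x,\ n\in V}\Omega(n)\ge\frac{V(x)}x-\frac\delta8-o(1)\ge\frac{7\delta}8-o(1).$$

By \eqref{meanlambda}, the classes with $\lambda(a)>K$ contribute at most $\delta/4+o(1)$ to the left side. By Lemma \ref{weights}(ii), the elements of $\R^*$ in the other classes contribute at most $\varepsilon K+o(1)\le\delta/8+o(1)$. Hence
$$\frac1x\sum_{n\le x,\ n\in V\setminus\R^*}\Omega(n)\ge\frac\delta2-o(1).$$
We may assume that $M_0\ge1$. By the Cauchy--Schwarz inequality and Lemma \ref{weights}(i), the set $V\setminus\R^*$ has at least $(\delta^2/(4M_0)-o(1))x$ elements up to $x$. So $c=\delta^2/(5M_0)$ has the required property.
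\end{proof}

\begin{proof}[Proof of Theorem \ref{thm4}]
(i) We may assume that $\delta>0$. Let $m$ be the modulus of $Q$, and let $0<\rho'<\rho<\delta$. Choose $\eta>0$ and $J$ with $\eta+C/J<\delta-\rho$.

By \eqref{corr1} with $s=0$, the proportion of the cell $(y,a)$ that lies in $\R^*$ is at most $(1+o(1))\lambda(y+x/J,a)$. By \eqref{meanlambda}, the nonnegative quantity $\lambda(y+x/J,a)-\lambda(y,a)$ has mean $B(x)/(JL)\le C/J$ over all cells. So the cells contained in $Q$ that are not $\eta$-rich contain at most $(\eta+C/J+o(1))x$ elements of $\R$ in total. It follows that, for infinitely many $x$, a proportion at least $\rho$ of the cells are $\eta$-rich.

Since $(\R\sd V)\cap Q$ has density zero, the blocks supplied by Lemma \ref{blocks} for a large such $x$ also occur in $V\cap Q$. Hence, for large $H$,
$$m\,p_V(H)\ge p_{V\cap Q}(H)\ge A(H).$$
By \eqref{AH}, $\ent(V)\ge\rho'\log(283/256)$. Now let $\rho'\to\delta$.

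(ii) Let $2\delta$ be the lower density of $\R$, and let $x$ be large. If $V(x)<\delta x$, then $\R\setminus V$ has at least $(\delta-o(1))x$ elements up to $x$. Otherwise, by Lemma \ref{lowcx}, $V\setminus\R$ has at least $c(C,q,\delta)x$ elements up to $x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Let $B=\{2^k:k\in\N\}$, so that $\R$ has positive lower density by Romanoff's theorem. Let $V'$ be the set of positive odd integers outside $V$. Then $p_{V'}(H)\le2p_V(H)$ and
$$\R\sd V'\subseteq(\U\sd V)\cup(2+B).$$
Apply Theorem \ref{thm4}(ii) to $V'$.
\end{proof}

\section{Proof of Theorem \ref{thm3}}\label{sec5}

Here no weights are needed. As in \cite{HR,ES}, we treat residue classes separately, and we select those in which the expected number of representations is less than $1$.

Let $B=\{2^k:k\in\N\}$. Let $m$ be a common multiple of $3570=2\cdot3\cdot5\cdot7\cdot17$ and the moduli of the progressions in $V$. After adding finitely many elements to $V$, every cell is either contained in $V$ or disjoint from it.

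Consider a cell $(y,a)$ with $y>0$ and $a$ odd. Write $\lambda=\lambda(a)$, and let $\vartheta$ be the proportion of the cell that lies in $\R^*$. Apart from $o(x)$ exceptions in total, each such cell meets $\U\sd V$ in a proportion at least $\min(\vartheta,1-\vartheta)$ of its elements. We claim that
\begin{equation}\label{local}
\min(\vartheta,1-\vartheta)\ge\tfrac23(\lambda-\lambda^2)-o(1).
\end{equation}
This is trivial for $\lambda>1$, so let $\lambda\le1$. Put $S(n)=\sum_{b\in B,\ b\le x}\varpi(n-b)$. All but $O(1)$ of these $b$ have $\beta(b)=1$. Apply Lemma \ref{poly} with $P=1$, and \eqref{major} with $\sigma'$ arbitrarily close to $1/4$. We obtain
$$\E\,S=\lambda+o(1),\qquad\E\,S(S-1)\le4\lambda^2+o(1).$$
Every integer $S\ge0$ satisfies
$$\tfrac23S-\tfrac16S(S-1)\le1_{S>0}\le S.$$
So $\frac23(\lambda-\lambda^2)-o(1)\le\vartheta\le\lambda+o(1)$, and \eqref{local} follows.

For $0\le s<24$, let $Q_s$ be the class of odd integers $a$ modulo $3570$ given by
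\begin{align*}
a&\equiv2^{s+1}\pmod3,&a&\equiv2^{s+2}\pmod5,\\
a&\equiv2^{s+4}\pmod{17},&a&\equiv2^s\pmod7.
\end{align*}
Since $r_3=2$, $r_5=4$, $r_{17}=8$ and $r_7=3$, these $24$ classes are distinct. For $a\in Q_s$ and $k\ge1$, the number $a-2^k$ is coprime to $3570$ exactly when
\begin{equation}\label{survive}
k\equiv s+8\ \text{ or }\ s+16\pmod{24}.
\end{equation}
As $\varphi(3570)=768$, the mean of $\lambda(a)$ over the residues $a$ modulo $W$ in $Q_s$ tends to
$$\lambda_0=\frac{3570}{768}\cdot\frac1{12\log2},\qquad0.5588<\lambda_0<0.5589.$$

We now bound the mean of $\lambda(a)^2$ over the same residues. Write $\mathfrak M$ for the mean of a periodic function of $j\in\mathbb Z$. Put $u(j)=12$ if $24\mid j$, $u(j)=6$ if $j\equiv8$ or $16\pmod{24}$, and $u(j)=0$ otherwise. Among the pairs $k,k'$ that satisfy \eqref{survive}, the limiting proportion with $r\mid k-k'$ is $\mathfrak M(u(j)1_{r\mid j})$.

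We use \eqref{pair} with the prime factors of $3570$ omitted. By \eqref{paircount} and the convergence of $R_0$, we may pass to the limit term by term. Thus the mean of $\lambda(a)^2$ tends to $\lambda_0^2C_1R_1$, where
$$C_1=\prod_{p\nmid3570}\Big(1-\frac1{(p-1)^2}\Big)=C_0\cdot\frac43\cdot\frac{16}{15}\cdot\frac{36}{35}\cdot\frac{256}{255}<0.97$$
and
$$R_1=\sum_{\gcd(d,3570)=1}f(d)\,\mathfrak M(u(j)1_{r_d\mid j}).$$

To compare $R_1$ with $R_0$, put
$$g(j)=\sum_{d\mid1785}f(d)1_{r_d\mid j}=\prod_{p\mid1785,\ r_p\mid j}\frac{p-1}{p-2}.$$
For coprime odd $d$ and $d'$, the order $r_{dd'}$ is the least common multiple of $r_d$ and $r_{d'}$. Hence
$$R_0=\sum_{\gcd(d,3570)=1}f(d)\,\mathfrak M(g(j)1_{r_d\mid j}).$$
The terms $d=1$ in $R_1$ and in this series are $\mathfrak M(u)=1$ and
$$\mathfrak M(g)=\Big(\frac12+\frac14\cdot2+\frac18\cdot\frac83+\frac18\cdot\frac{128}{45}\Big)\Big(\frac23+\frac13\cdot\frac65\Big)=\frac{1216}{675}.$$
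Also $g(j)=256/75$ if $24\mid j$, and $g(j)=128/45$ if $j\equiv8$ or $16\pmod{24}$. So $u\le\frac{225}{64}g$ everywhere. By \eqref{constants},
$$R_1\le1+\frac{225}{64}\Big(R_0-\frac{1216}{675}\Big)<1.475,\qquad C_1R_1<1.431.$$
It follows that, on each $Q_s$, the mean of $\lambda(a)-\lambda(a)^2$ tends to a limit greater than
$$\lambda_0-1.431\lambda_0^2>0.1118.$$

Sum \eqref{local} over the cells with $y>0$ and $a\in Q_0\cup\dots\cup Q_{23}$. Letting $x\to\infty$ and then $J\to\infty$, we find that the lower density of $\U\sd V$ is at least
$$\frac{24}{3570}\cdot\frac23\cdot0.1118>\frac1{2000}.$$
This proves Theorem \ref{thm3}.\qed

\end{document}
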